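# Spherical unitary highest weight representations and Young diagrams

Claude

*Autonomous unpublished manuscript*

## Introduction

An irreducible unitary representation of a semisimple Lie group $G$ can contribute to harmonic analysis on a symmetric space $G/H$ only if it is *$H$-spherical*, i.e., has a non-zero $H$-fixed distribution vector. We decide which unitary highest weight representations have this property when $G/H$ is of *Cayley type*. Thus $G$ is the simply connected group attached to an irreducible tube domain $G/K\cong V+i\Omega$, and $H$ is the analytic subgroup generated by the linear vector fields.

Let $(\pi_\lambda,\mathcal H_\lambda)$ be such a representation, with lowest $K$-type $F(\lambda)$. Its $K$-finite vectors form the quotient $L(\lambda)=N(\lambda)/J(\lambda)$ of a generalized Verma module. The weight $\lambda$ is *singular* if $J(\lambda)\neq\{0\}$, and then the *reduction level* $\mathrm{le}(\lambda)$ is the smallest degree occurring in $J(\lambda)$.

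For regular $\lambda$ it is necessary and sufficient that $F(\lambda)$ be $H\cap K$-spherical (cf. [HiKr01], [KN02, Prop. I.7]). The singular case was studied by Krötz and Neeb in [KN02]. Assuming $F(\lambda)$ spherical, they showed that odd reduction level is sufficient, even for all compactly causal spaces. Their main result concerns Cayley type spaces and the operator-valued measure $R_\lambda$ for which $\mathcal H_\lambda\cong L^2(\overline\Omega,R_\lambda)$. It says that odd reduction level is also necessary, provided that $\operatorname{supp}(R_\lambda)\neq\overline\Omega$ ([KN02, Th. V.11]).

Their proof uses the vector-valued Riesz distributions of [HiNe01] and a determination of the $K$-finite vectors in $L^2(\overline\Omega,R_\lambda)$. It also relies on the classification of unitary highest weight modules ([EHW83], [EJ90]), the cyclicity of $J(\lambda)$ ([DES91]) and automatic continuity ([BaDe88], [BrDe92]). We give a short proof which needs none of these results. It does not need the support hypothesis either:

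**Theorem III.3.** *Let $G/H$ be of Cayley type and $(\pi_\lambda,\mathcal H_\lambda)$ a unitary highest weight representation with $\lambda$ singular. Then $\pi_\lambda$ is $H$-spherical if and only if $F(\lambda)$ is $H\cap K$-spherical and $\mathrm{le}(\lambda)$ is odd.*

The theorem of Krötz and Neeb is recovered in Corollary III.4. The remaining even levels were left open in [KN02], where the above answer is suggested. We know of no earlier treatment of them.

The idea is as follows. Up to a character, a spherical $F(\lambda)$ is a space $\mathcal P_{\mathbf m}$ of polynomials on $V_{\mathbb C}$, labelled by a Young diagram $\mathbf m$. Multiplication of polynomials therefore maps $N(\lambda)=\mathcal P\otimes\mathcal P_{\mathbf m}$ into $\bigoplus_{\mathbf n\supseteq\mathbf m}\mathcal P_{\mathbf n}$. After a conjugation of $\mathfrak h_{\mathbb C}$, the invariant functional factors through this map. Give each box of $\mathbf n/\mathbf m$ a number, its content. The *product* of the contents is the value of the functional, and their *sum* detects $J(\lambda)$ through the Casimir operator. In degree $\ell=\mathrm{le}(\lambda)$ one finds a column of $\ell$ boxes whose contents form an arithmetic progression with sum zero. Such a progression contains $0$ exactly when $\ell$ is odd.

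Several ingredients are not new. Our functional is an algebraic version of the one in [KN02, Lemma V.3], and Krötz and Neeb also conclude from the non-vanishing of a Pochhammer symbol. Lemma I.2 goes back to Parthasarathy [Pa80]. The method of Lemma III.1 is that of [PRV67], as applied to highest weight modules in [EJ90] and [PPST23]. Lemma I.1 is a special case of a theorem of Upmeier [Up22, Sect. 3], proved for matrices in [DEP80]. We prove what we need of all this, and quote only the classical facts (A)–(E) of Section I. The new point is the passage through the multiplication map.

An appendix contains a direct proof that invariant functionals on $L(\lambda)$ extend to distribution vectors.

## I. Generalities on Cayley type spaces

In this section we list the standard facts to be used and derive two lemmas from them.

### Jordan algebras and roots

Let $V$ be a simple euclidean Jordan algebra of rank $r$ and Peirce constant $d$ (put $d=1$ if $r=1$). We write $e$ for its unit, $\operatorname{tr}$ and $\Delta$ for its trace and determinant, and $\Omega$ for its symmetric cone. We fix a Jordan frame $c_1,\dots,c_r$ with principal minors $\Delta_0=1,\Delta_1,\dots,\Delta_r=\Delta$. Let $\mathfrak g$ be the Lie algebra of $\operatorname{Aut}(V+i\Omega)$ and $X\mapsto\overline X$ the conjugation of $\mathfrak g_{\mathbb C}$ with respect to $\mathfrak g$. Let $\tau$ be the involution with $\mathfrak g^\tau=\mathfrak h$.

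**(A)** ([FaKo94, Ch. X], [HiÓl96]) The decomposition $\mathfrak g_{\mathbb C}=\mathfrak p^+\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^-$ is given by the eigenvalues $1,0,-1$ of $\operatorname{ad}Z_0$, where $Z_0$ spans $\mathfrak z(\mathfrak k_{\mathbb C})$ and $\tau Z_0=-Z_0$. The Cayley transform identifies $\mathfrak p^+$ with $V_{\mathbb C}$. Then $\mathfrak k_{\mathbb C}$ becomes the complexified Lie algebra of the linear automorphism group of $\Omega$, and $(\mathfrak h\cap\mathfrak k)_{\mathbb C}$ becomes the stabilizer of $e$, equivalently of $\operatorname{tr}$. If $E\in\mathfrak p^+$ corresponds to $e$, then $[E,\overline E]=2Z_0$, and $\mathfrak h_{\mathbb C}$ is the centralizer of $E+\overline E$.

**(B)** ([Mo64]) For a suitable Cartan subalgebra of $\mathfrak k$ and positive system, the $c_i$ are root vectors for strongly orthogonal roots $\gamma_1<\dots<\gamma_r$, with $[c_i,\overline{c_i}]=\check\gamma_i$. Project all roots orthogonally to the span of the $\gamma_i$. The roots of $\mathfrak p^+$ yield each $\gamma_i$ once, and each $\frac12(\gamma_i+\gamma_j)$, $i<j$, exactly $d$ times. The positive compact roots yield each $\frac12(\gamma_j-\gamma_i)$, $i<j$, exactly $d$ times, and otherwise $0$. The Weyl group of $\mathfrak k$ induces all permutations of the $\gamma_i$.

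We scale the Killing form $B$ so that $\|\gamma_i\|=1$. By (B), the half sum $\rho$ of the positive roots satisfies
$$2\langle\rho,\gamma_i\rangle=1+(i-1)d.\tag{1.1}$$
We use $B$ to identify $S(\mathfrak p^-)$ with the algebra $\mathcal P$ of polynomials on $V_{\mathbb C}$. Since $B(c_i,\overline{c_i})=2$, the element $\frac12\overline E$ is the linear form $\operatorname{tr}$.

### Polynomials

A *partition* is an $r$-tuple $\mathbf n$ of integers $n_1\ge\dots\ge n_r\ge0$. We identify it with its diagram $\{(i,j):1\le j\le n_i\}$ and put $|\mathbf n|=\sum n_i$.

**(C)** ([FaKo94, Sect. XI.1, Th. XI.2.4]) We have $\mathcal P=\bigoplus_{\mathbf n}\mathcal P_{\mathbf n}$. Here $\mathcal P_{\mathbf n}$ is a simple $\mathfrak k_{\mathbb C}$-module with highest weight $-\sum n_i\gamma_i$ and highest weight vector
$$\Delta_{\mathbf n}=\Delta_1^{n_1-n_2}\Delta_2^{n_2-n_3}\cdots\Delta_r^{n_r},\qquad \Delta_{\mathbf n}(e)=1.$$
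The sum is orthogonal for the Fischer inner product, for which the adjoint of a directional derivative is multiplication by a linear form. In particular $\gamma=\sum\gamma_i$ is a character of $\mathfrak k_{\mathbb C}$, and $X.\Delta=-\gamma(X)\Delta$.

**(D)** ([FaKo94, Lemma XI.2.3]) Let $d^*x$ be the suitably normalized invariant measure on $\Omega$. For $s>(r-1)\frac d2$ and $f\in\mathcal P_{\mathbf n}$,
$$\int_\Omega e^{-\operatorname{tr}x}\Delta(x)^sf(x)\,d^*x=\Gamma_\Omega(s)\,f(e)\prod_{(i,j)\in\mathbf n}\kappa(i,j),$$
where $\Gamma_\Omega(s)>0$ and
$$\kappa(i,j):=s+j-1-(i-1)\tfrac d2.$$
We call $\kappa(i,j)$ the *content* of the box $(i,j)$.

**(E)** (Cartan–Helgason Theorem, [Hel84, Ch. V, Th. 4.1]) A simple unitary $\mathfrak k$-module $F(\lambda)$ is $\mathfrak h\cap\mathfrak k$-spherical if and only if
$$\lambda=-\sum_{i=1}^r(m_i+s)\gamma_i\tag{1.2}$$
with $s\in\mathbb R$ and a partition $\mathbf m$ with $m_r=0$. The invariant functional on $F(\lambda)$ is then unique up to scalars.

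For such $\mathbf m$, let $k\le r-1$ be the number of non-zero rows. For $1\le a\le r-k$ we put
$$\mathbf m^a:=\mathbf m\cup\{(k+1,1),\dots,(k+a,1)\}.$$

**Lemma I.1.** (i) *For every partition $\mathbf n$ we have $\mathcal P\cdot\mathcal P_{\mathbf n}\subseteq\bigoplus_{\mathbf p\supseteq\mathbf n}\mathcal P_{\mathbf p}$.*

(ii) *$\mathcal P_{\mathbf m^a}\subseteq\mathcal P\cdot\mathcal P_{\mathbf m}$ for $1\le a\le r-k$.*

**Proof.** (i) Every highest weight in $\mathcal P\otimes\mathcal P_{\mathbf n}$ has the form $\sigma-\sum n_i\gamma_i$ with $\sigma$ a weight of $\mathcal P$. By (B), $\langle\sigma,\gamma_i\rangle\le0$ for all $i$.

(ii) We have $\partial_{c_j}\Delta_j=\Delta_{j-1}$ and $\partial_{c_j}\Delta_i=0$ for $i<j$. Moreover $\Delta_{\mathbf m^a}=(\Delta_{\mathbf m}/\Delta_k)\Delta_{k+a}$, where the first factor is a monomial in $\Delta_1,\dots,\Delta_k$. Hence
$$\partial_{c_{k+1}}\cdots\partial_{c_{k+a}}\Delta_{\mathbf m^a}=\Delta_{\mathbf m}.$$
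Taking adjoints, we see that $\Delta_{\mathbf m^a}$ is not orthogonal to $\mathcal P\cdot\mathcal P_{\mathbf m}$. This space is a sum of certain $\mathcal P_{\mathbf n}$, so it contains $\mathcal P_{\mathbf m^a}$. ∎

### The Casimir operator

Let $F(\lambda)$ be any simple unitary $\mathfrak k$-module, and
$$N=N(\lambda)=\mathcal U(\mathfrak g_{\mathbb C})\otimes_{\mathcal U(\mathfrak k_{\mathbb C}+\mathfrak p^+)}F(\lambda)=\mathcal P\otimes F(\lambda).$$
Here $\mathfrak p^-$ acts by multiplication and $\mathfrak k_{\mathbb C}$ by the tensor product action. On the subspace $N^n$ of degree $n$, the element $Z_0$ acts by $\lambda(Z_0)-n$. Therefore the maximal submodule $J$ and the quotient $L=N/J$ are graded, with $J^0=\{0\}$. Each isotypic component $N_\mu$, of $\mathfrak k$-highest weight $\mu$, lies in a single degree. For singular $\lambda$ we have $\mathrm{le}(\lambda)=\min\{n:J^n\ne\{0\}\}$.

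Choose a basis $(X_i)$ of $\mathfrak p^+$ with $B(X_i,\overline{X_j})=\delta_{ij}$, and put $Q=-\sum\overline{X_i}X_i$. The Casimir elements of $\mathfrak g$ and $\mathfrak k$ are related by
$$C_{\mathfrak g}=C_{\mathfrak k}+\sum[X_i,\overline{X_i}]-2Q.$$
The middle term is dual to the sum of the roots of $\mathfrak p^+$, so it is a multiple of $Z_0$. It follows that $Q$ acts on $N_\mu$ by the scalar
$$q(\mu):=\tfrac12\big(\|\mu+\rho\|^2-\|\lambda+\rho\|^2\big).$$

**Lemma I.2.** (i) *If $q(\mu)\ne0$, then $N_\mu\cap J^n\subseteq\mathfrak p^-.J^{n-1}$. In particular, $q(\mu)=0$ for all $\mathfrak k$-types $\mu$ of $J^{\mathrm{le}(\lambda)}$.*

(ii) *If $L$ is unitarizable, $\mu\ne\lambda$ and $q(\mu)\le0$, then $N_\mu\subseteq J$.*

**Proof.** (i) For $v\in N_\mu$ we have $v=-q(\mu)^{-1}\sum\overline{X_i}.(X_i.v)$.

(ii) Let $v\in L$ be of type $\mu$. Since $X_i^*=-\overline{X_i}$, we have $\sum\|X_i.v\|^2=q(\mu)\|v\|^2\le0$. Thus $v$ is orthogonal to $\mathfrak p^-.L=\bigoplus_{n>0}L^n$. This space contains $v$, so $v=0$. ∎

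## II. The invariant functional

We call $L$ *spherical* if it has a non-zero linear functional vanishing on $\mathfrak h.L$. In this section we express this property in terms of contents. Unitarity plays no role here.

### A conjugate of $\mathfrak h_{\mathbb C}$

For $X\in\mathfrak k_{\mathbb C}$, the linear form $X.\operatorname{tr}=[X,\frac12\overline E]$ is an element of $\mathfrak p^-$. We put
$$\mathfrak h^\flat:=e^{\frac12\operatorname{ad}\overline E}\,\mathfrak k_{\mathbb C}=\{X-X.\operatorname{tr}:X\in\mathfrak k_{\mathbb C}\}\subseteq\mathfrak k_{\mathbb C}\ltimes\mathfrak p^-.$$

**Lemma II.1.** (i) *$L$ is spherical if and only if $N$ has a non-zero $\mathfrak h^\flat$-invariant functional vanishing on $J$.*

(ii) *An $\mathfrak h^\flat$-invariant functional $\nu$ on $N$ is determined by its restriction to $F(\lambda)$, and this restriction is $\mathfrak h\cap\mathfrak k$-invariant.*

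**Proof.** (i) In the $\mathfrak{sl}_2$ spanned by $E,Z_0,\overline E$ we have
$$e^{\operatorname{ad}E}(E+\overline E)=2Z_0+\overline E=e^{\frac12\operatorname{ad}\overline E}(2Z_0).$$
Passing to centralizers gives $e^{\operatorname{ad}E}\mathfrak h_{\mathbb C}=\mathfrak h^\flat$. Since $E$ lowers degrees, $e^E$ is a well-defined linear automorphism of $L$. It maps $\mathfrak h_{\mathbb C}.L$ onto $\mathfrak h^\flat.L$.

(ii) By (A), the map $X\mapsto X.\operatorname{tr}$ from $\mathfrak k_{\mathbb C}$ to $\mathfrak p^-$ is surjective with kernel $(\mathfrak h\cap\mathfrak k)_{\mathbb C}$. So the identity $\nu((X.\operatorname{tr}).v)=\nu(X.v)$ determines $\nu|_{N^{n+1}}$ from $\nu|_{N^n}$. It also shows that $\nu$ is $\mathfrak h\cap\mathfrak k$-invariant. ∎

In particular, $L$ can be spherical only if $F(\lambda)$ is.

### The multiplication map

Now let $\lambda$ be as in (1.2). We let $\mathfrak k_{\mathbb C}\ltimes\mathfrak p^-$ act on $\mathcal P$ as follows: $\mathfrak p^-$ acts by multiplication, and $X\in\mathfrak k_{\mathbb C}$ by
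$$X\bullet f:=X.f-s\gamma(X)f.$$
Then $\mathcal P_{\mathbf n}$ has highest weight $\mu(\mathbf n):=-\sum(n_i+s)\gamma_i$. Hence $F(\lambda)\cong\mathcal P_{\mathbf m}$, and
$$M\colon N=\mathcal P\otimes\mathcal P_{\mathbf m}\to\mathcal P,\qquad f\otimes g\mapsto fg,$$
is a homomorphism of $\mathfrak k_{\mathbb C}\ltimes\mathfrak p^-$-modules. It maps $N_{\mu(\mathbf n)}$ into $\mathcal P_{\mathbf n}$ for $\mathbf n\supseteq\mathbf m$. By Lemma I.1 it annihilates all other isotypic components, and
$$M(N_{\mu(\mathbf m^a)})=\mathcal P_{\mathbf m^a}\qquad(1\le a\le r-k).\tag{2.1}$$

For $\mathbf n\supseteq\mathbf m$ let $\mathbf n/\mathbf m$ be the set of boxes of $\mathbf n$ outside $\mathbf m$, and put
$$\Sigma(\mathbf n):=\sum_{(i,j)\in\mathbf n/\mathbf m}\kappa(i,j),\qquad \Pi(\mathbf n):=\prod_{(i,j)\in\mathbf n/\mathbf m}\kappa(i,j).$$

**Lemma II.2.** *$q(\mu(\mathbf n))=\Sigma(\mathbf n)$.*

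**Proof.** By (1.1),
$$\|\mu(\mathbf n)+\rho\|^2=\|\rho\|^2+\sum_i(n_i+s)\big(n_i+s-1-(i-1)d\big).$$
Raising $n_i$ from $j-1$ to $j$ increases this by $2\kappa(i,j)$. ∎

**Proposition II.3.** *$L$ is spherical if and only if $\Pi(\mathbf n)=0$ whenever $\mathcal P_{\mathbf n}\subseteq M(J)$.*

**Proof.** Define a functional $\varphi$ on $M(N)=\mathcal P\cdot\mathcal P_{\mathbf m}$ by
$$\varphi(f)=\Pi(\mathbf n)f(e)\qquad\text{for }f\in\mathcal P_{\mathbf n}.$$
We claim that $\varphi$ is $\mathfrak h^\flat$-invariant, i.e.,
$$\varphi\big(X\bullet f-(X.\operatorname{tr})f\big)=0\qquad(X\in\mathfrak k_{\mathbb C},\ f\in\mathcal P\cdot\mathcal P_{\mathbf m}).\tag{2.2}$$
The left hand side is a polynomial in $s$, so we may assume that $s$ is large. Then (D) shows that $\varphi$ is a multiple of $f\mapsto\int_\Omega e^{-\operatorname{tr}}\Delta^sf\,d^*x$. Now
$$e^{-\operatorname{tr}}\Delta^s\big(X\bullet f-(X.\operatorname{tr})f\big)=X.\big(e^{-\operatorname{tr}}\Delta^sf\big).$$
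For $X$ in the Lie algebra of the linear automorphism group of $\Omega$, the integral of this function vanishes because $d^*x$ is invariant. Differentiation under the integral is justified by the exponential decay. These $X$ span $\mathfrak k_{\mathbb C}$, which proves (2.2).

Thus $\varphi\circ M$ is an $\mathfrak h^\flat$-invariant functional on $N$. It is non-zero since $\varphi(\Delta_{\mathbf m})=1$, and it is unique up to scalars by Lemma II.1(ii) and (E). By Lemma II.1(i), $L$ is spherical if and only if $\varphi(M(J))=\{0\}$. Finally, $M(J)$ is a sum of certain $\mathcal P_{\mathbf n}$, and $\varphi(\Delta_{\mathbf n})=\Pi(\mathbf n)$. ∎

For regular $\lambda$ the condition is empty, so we recover the known answer in that case.

## III. The classification of the singular spherical representations

In this section we first compute $s$ from the reduction level and then apply Proposition II.3.

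### Reduction points

Let $\lambda$ be as in (1.2). For $1\le a\le r-k$ put
$$s_a:=\Big(k+\frac{a-1}2\Big)\frac d2,$$
so that $s_1<s_2<\cdots$. Then
$$\sum_{i=k+1}^{k+a}\kappa(i,j)=a(s-s_a+j-1),\qquad\text{and in particular}\quad\Sigma(\mathbf m^a)=a(s-s_a).\tag{3.1}$$

**Lemma III.1.** *Let $n\ge1$ and $b=\min(n,r-k)$. Every $\mathfrak k$-type $\mu$ of $N^n$ satisfies $q(\mu)\ge n(s-s_b)$.*

**Proof.** The module $F(\mu)$ is a quotient of $\mathcal P_{\mathbf p}\otimes F(\lambda)$ for some $\mathbf p$ with $|\mathbf p|=n$. This tensor product is generated by the product of a lowest weight vector of $\mathcal P_{\mathbf p}$ and a highest weight vector of $F(\lambda)$. Hence $\lambda-\sum p_{r+1-i}\gamma_i$ is a weight of $F(\mu)$.

By (B), so is $\mu(\mathbf n)$, where $\mathbf n$ is the decreasing rearrangement of $(m_i+p_{r+1-i})_i$. We have $\mathbf n\supseteq\mathbf m$, and $\mathbf n/\mathbf m$ has $n$ boxes. Now $\mu-\mu(\mathbf n)$ is a sum of positive compact roots, and $\mu$, $\mu(\mathbf n)$, $\rho$ are dominant for these roots. Therefore
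$$q(\mu)-\Sigma(\mathbf n)=\tfrac12\big\langle\mu-\mu(\mathbf n),\,\mu+\mu(\mathbf n)+2\rho\big\rangle\ge0.$$

It remains to estimate $\Sigma(\mathbf n)$. A box in one of the first $k$ rows has content at least $s-s_1\ge s-s_b$. The other boxes of $\mathbf n/\mathbf m$ form columns which start in row $k+1$ and have lengths $a\le b$. By (3.1), such a column contributes at least $a(s-s_b)$. Hence $\Sigma(\mathbf n)\ge n(s-s_b)$. ∎

The value of $s$ in the next proposition is known from the classification (cf. [EJ90], [KN02, Th. V.5]).

**Proposition III.2.** *Let $L$ be unitarizable and $\lambda$ singular, with $\ell=\mathrm{le}(\lambda)$. Then*
$$\ell\le r-k,\qquad s=s_\ell\qquad\text{and}\qquad\mathcal P_{\mathbf m^\ell}\subseteq M(J).$$

**Proof.** Put $b=\min(\ell,r-k)$. By Lemma I.2(i), the $\mathfrak k$-types of $J^\ell$ satisfy $q(\mu)=0$. So $s\le s_b$ by Lemma III.1, and $\Sigma(\mathbf m^b)\le0$ by (3.1). Lemmas II.2 and I.2(ii) now give
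$$N_{\mu(\mathbf m^b)}\subseteq J^b.$$
By (2.1) this space is non-zero and $M$ maps it onto $\mathcal P_{\mathbf m^b}$. The minimality of $\ell$ forces $b=\ell$. A second application of Lemma I.2(i) yields $\Sigma(\mathbf m^\ell)=0$, i.e., $s=s_\ell$. ∎

### The parity of the reduction level

**Theorem III.3.** (Classification Theorem) *Let $G/H$ be of Cayley type and $(\pi_\lambda,\mathcal H_\lambda)$ a unitary highest weight representation with $\lambda$ singular. Then the following are equivalent:*

1. *$\pi_\lambda$ is $H$-spherical.*
2. *$L(\lambda)$ is spherical.*
3. *$F(\lambda)$ is $H\cap K$-spherical and $\mathrm{le}(\lambda)$ is odd.*

**Proof.** The equivalence of (1) and (2) is Theorem A.1 below. By Lemma II.1 we may assume that $F(\lambda)$ is spherical. Put $\ell=\mathrm{le}(\lambda)$ and $t=k+\frac{\ell-1}2$. Proposition III.2 gives $s=t\frac d2$, so that
$$\kappa(i,j)=(j-1)+(t+1-i)\tfrac d2.$$

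*Let $\ell$ be even.* Then $t\notin\mathbb Z$, and hence
$$\Pi(\mathbf m^\ell)=\prod_{i=k+1}^{k+\ell}(t+1-i)\tfrac d2\neq0.$$
Since $\mathcal P_{\mathbf m^\ell}\subseteq M(J)$, Proposition II.3 shows that $L$ is not spherical.

*Let $\ell$ be odd.* Then $t$ is an integer with $k\le t\le r-1$. For $\mathbf n\supsetneq\mathbf m$ there are two cases.

- If $n_{t+1}>0$, then $\mathbf n/\mathbf m$ contains the box $(t+1,1)$ of content $0$, so $\Pi(\mathbf n)=0$.
- If $n_{t+1}=0$, then all contents are positive, so $\Sigma(\mathbf n)>0$.

By Proposition II.3 it therefore suffices to show that $M(J)$ lies in
$$I:=\bigoplus_{n_{t+1}>0}\mathcal P_{\mathbf n},$$
which is an ideal by Lemma I.1(i).

Suppose it does not. Choose $v\in J^n\cap N_\mu$ with $M(v)\notin I$ and $n$ minimal. Then $n\ge1$, and $\mu=\mu(\mathbf n)$ for some $\mathbf n\supsetneq\mathbf m$ with $n_{t+1}=0$. So $q(\mu)=\Sigma(\mathbf n)>0$, and Lemma I.2(i) gives $v\in\mathfrak p^-.J^{n-1}$. But then $M(v)\in\mathfrak p^-\cdot M(J^{n-1})\subseteq I$, a contradiction. ∎

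### Singular supports

In the realization $\mathcal H_\lambda\cong L^2(\overline\Omega,R_\lambda)$ used in [KN02], the translation by $v\in V$ acts as multiplication by $e^{-i\operatorname{tr}(vx)}$. Thus $\operatorname{supp}(R_\lambda)$ is the joint spectrum of the translation group. Nothing else about $R_\lambda$ will be needed.

**Corollary III.4.** (Krötz–Neeb) *Let $(\pi_\lambda,\mathcal H_\lambda)$ be a unitary highest weight representation with $F(\lambda)^{H\cap K}\ne\{0\}$ and $\operatorname{supp}(R_\lambda)\ne\overline\Omega$. Then $\lambda$ is singular, and $\pi_\lambda$ is $H$-spherical if and only if $\mathrm{le}(\lambda)$ is odd.*

**Proof.** In view of Theorem III.3, we only have to see that $\lambda$ is singular. As $H$ normalizes the translations, the closed set $\operatorname{supp}(R_\lambda)$ is a union of $H$-orbits. It therefore misses the dense orbit $\Omega$, and $\Delta$ vanishes on it.

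Let $\mathfrak n\cong V$ be the Lie algebra of the translations. Then $\Delta$ defines a non-zero element of $\mathcal U(\mathfrak n_{\mathbb C})=S(V_{\mathbb C})$ which annihilates $L$. On the other hand $\mathfrak g_{\mathbb C}=\mathfrak n_{\mathbb C}\oplus(\mathfrak k_{\mathbb C}+\mathfrak p^+)$, because a non-zero constant vector field has no zeros. So $N$ is free over $\mathcal U(\mathfrak n_{\mathbb C})$ by the Poincaré–Birkhoff–Witt Theorem, and $N\neq L$. ∎

**Example III.5.** The parameter $u$ of [KN02] is $2s$, and the support hypothesis amounts to $\ell\le r-2k$ (cf. [KN02, Th. IV.4]). So the cases not covered there are the even $\ell$ with $r-2k<\ell\le r-k$.

The first of them has $r=3$, $k=1$ and $\ell=2$. For instance, take $\mathfrak g=\mathfrak{sp}(3,\mathbb R)$, $\mathbf m=(1,0,0)$ and $s=\frac34$. In standard coordinates $\lambda=(-\frac32,-\frac32,-\frac72)$, and $L(\lambda)$ is unitarizable by [EHW83]. The two boxes of $\mathbf m^2/\mathbf m$ have contents $\frac14$ and $-\frac14$. Their sum vanishes and their product does not, so $\pi_\lambda$ is not spherical. ∎

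## Appendix: Extension to distribution vectors

The following result is an instance of automatic continuity ([BaDe88], [BrDe92]). For highest weight representations it follows from a two-term recursion.

**Theorem A.1.** *A unitary highest weight representation $(\pi_\lambda,\mathcal H_\lambda)$ is $H$-spherical if and only if $L(\lambda)$ is spherical.*

**Proof.** The space $L$ is dense in $\mathcal H_\lambda^\infty$ and $H$ is connected. So it suffices to show that every $\mathfrak h$-invariant functional $\nu$ on $L$ extends continuously to $\mathcal H_\lambda^\infty$.

Write $\nu|_{L^n}=\langle\cdot,w_n\rangle$ with $w_n\in L^n$. For $X\in\mathfrak p^+$ we have $\tau X\in\mathfrak p^-$ and $X+\tau X\in\mathfrak h_{\mathbb C}$. Since $\mathfrak h_{\mathbb C}$ is stable under taking adjoints, the invariance of $\nu$ gives
$$X.w_{n+2}=-(\tau X).w_n.$$
Put $a_n=\sum_i\|X_i.w_n\|^2=\langle Q.w_n,w_n\rangle$. Both $(\tau X_i)$ and $(\overline{X_i})$ are orthonormal bases of $\mathfrak p^-$, so
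$$a_{n+2}=\sum_i\|\overline{X_i}.w_n\|^2=a_n-\Big\langle\sum_i[X_i,\overline{X_i}].w_n,w_n\Big\rangle\le a_n+Cn\|w_n\|^2$$
for $n\ge1$ and some constant $C>0$. Here we used that $\sum[X_i,\overline{X_i}]$ is a multiple of $Z_0$.

Every $\mathfrak k$-type $\mu$ of $L^n$ has $\mu(Z_0)=\lambda(Z_0)-n$. Hence there is a $\delta>0$ such that $q(\mu)\ge\delta n^2$ for all large $n$. For these $n$ we get
$$\delta n^2\|w_n\|^2\le a_n\qquad\text{and}\qquad a_{n+2}\le\Big(1+\frac C{\delta n}\Big)a_n.$$
It follows that $a_n$, and therefore $\|w_n\|$, grows at most polynomially.

The operator $D=1+\lambda(Z_0)-Z_0$ acts on $L^n$ by $n+1$. For sufficiently large $j$, the Cauchy–Schwarz inequality thus gives $|\nu(v)|\le C'\|D^jv\|$ for all $v\in L$. The right hand side is a continuous seminorm on $\mathcal H_\lambda^\infty$. ∎

## References

[BaDe88] van den Ban, E., and P. Delorme, *Quelques propriétés des représentations sphériques pour les espaces symétriques réductifs*, J. Funct. Anal. **80** (1988), 284–307.

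[BrDe92] Brylinski, J.-L., and P. Delorme, *Vecteurs distributions $H$-invariants pour les séries principales généralisées d'espaces symétriques réductifs et prolongement méromorphe d'intégrales d'Eisenstein*, Invent. Math. **109** (1992), 619–664.

[DES91] Davidson, M. G., T. J. Enright, and R. J. Stanke, "Differential Operators and Highest Weight Representations," Mem. Amer. Math. Soc. **455**, 1991.

[DEP80] De Concini, C., D. Eisenbud, and C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. **56** (1980), 129–165.

[EHW83] Enright, T. J., R. Howe, and N. Wallach, *A classification of unitary highest weight modules*, Progr. Math. **40** (1983), 97–143.

[EJ90] Enright, T. J., and A. Joseph, *An intrinsic analysis of unitarizable highest weight modules*, Math. Ann. **288** (1990), 571–594.

[FaKo94] Faraut, J., and A. Korányi, "Analysis on Symmetric Cones," Oxford University Press, 1994.

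[Hel84] Helgason, S., "Groups and Geometric Analysis," Academic Press, 1984.

[HiKr01] Hilgert, J., and B. Krötz, *The Plancherel theorem for invariant Hilbert spaces*, Math. Z. **237** (2001), 61–83.

[HiNe01] Hilgert, J., and K.-H. Neeb, *Vector valued Riesz distributions on Euclidean Jordan algebras*, J. Geom. Anal. **11** (2001), 43–75.

[HiÓl96] Hilgert, J., and G. Ólafsson, "Causal Symmetric Spaces, Geometry and Harmonic Analysis," Academic Press, 1996.

[KN02] Krötz, B., and K.-H. Neeb, *Spherical unitary highest weight representations*, Trans. Amer. Math. Soc. **354** (2002), 1233–1264. Numbering as in the preprint *Unitary spherical highest weight representations*, arXiv:math/0006075.

[Mo64] Moore, C. C., *Compactifications of symmetric spaces II: The Cartan domains*, Amer. J. Math. **86** (1964), 358–378.

[Pa80] Parthasarathy, R., *Criteria for the unitarizability of some highest weight modules*, Proc. Indian Acad. Sci. **89** (1980), 1–24.

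[PPST23] Pandžić, P., A. Prlić, V. Souček, and V. Tuček, *On the classification of unitary highest weight modules*, arXiv:2305.15892.

[PRV67] Parthasarathy, K. R., R. Ranga Rao, and V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. **85** (1967), 383–429.

[Up22] Upmeier, H., *$K$-invariant Hilbert modules and singular vector bundles on bounded symmetric domains*, arXiv:2204.12444.
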